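# A short proof of cutoff for random Cayley graphs of dihedral groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Rao proved cutoff for the random walk on the dihedral group of order $2n$ with $k$ random generators, for prime $n$ and for most of the range $1\ll\log k\ll\log n$. We give a short, self-contained proof. The key fact is that, outside an event of small probability, the exponent vector of the walk has law at most $6\sqrt k$ times that of a simple random walk on $\mathbb Z^{k-1}$. Chebyshev's inequality then gives all the concentration that is needed. The proof covers the range of $k$ that Huang and Rao left open, and it does not require $n$ to be prime.

## 1. Introduction

Let $G$ be a finite group with uniform distribution $\pi$, and put $L=\log|G|$. Let $Z_1,\dots,Z_k$ be independent uniform elements of $G$. The walk $(X_t)_{t\ge0}$ starts at the identity. At rate one it is multiplied on the right by $Z_j^{\eta}$, where the *label* $j\in\{1,\dots,k\}$ and the *sign* $\eta\in\{\pm1\}$ are uniform and independent. Put
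$$D(t)=\big\|\mathbb P(X_t\in\cdot\mid Z_1,\dots,Z_k)-\pi\big\|_{\rm TV}.$$
By transitivity, the starting point does not affect this distance.

Along a sequence of pairs $(G,k)$, the walk has *cutoff with high probability at time $\tau$* if, for each fixed $\varepsilon\in(0,1)$,
$$D((1-\varepsilon)\tau)\to1\quad\text{and}\quad D((1+\varepsilon)\tau)\to0\qquad\text{in probability.}$$
Since $D$ is non-increasing, $\tau$ may be replaced by any $\tau'\sim\tau$.

Let $(S_s)_{s\ge0}$ be the rate-one simple random walk on $\mathbb Z$. Write $p_s$ for the law of $S_s$ and $h(s)$ for its Shannon entropy.

**Theorem 1.** *Let $G$ be the dihedral group of order $2n$, where $n\to\infty$ through arbitrary integers. Suppose that $k\to\infty$ and $\log k=o(L)$. Then the walk has cutoff with high probability at time*
$$t_*=k\,h^{-1}\!\Big(\frac{L}{k-1}\Big).$$
*Moreover,*
$$
t_*\sim\begin{cases}
\dfrac{k}{2\pi e}\,|G|^{2/(k-1)}&\text{if } k/L\to0,\\[2mm]
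t_{\rm ent}&\text{if } k/L\to\lambda\in(0,\infty),\\[1mm]
\dfrac{L}{\log(k/L)}&\text{if } k/L\to\infty,
\end{cases}\tag{1}
$$
*where $t_{\rm ent}=k\,h^{-1}(L/k)$ is the time at which the rate-one simple random walk on $\mathbb Z^k$ has entropy $L$.*

### Previous results

The main theorem of Huang and Rao [8, Theorem 1.3] gives cutoff at the times in (1) under two further hypotheses: $n$ is prime, and
$$k^2\ll|G|^{2/k}\qquad\text{or}\qquad k\gg|G|^{2/k}(\log k)^2. \tag{2}$$
Condition (2) excludes, for example, $k\sim\theta L/\log L$ with $1<\theta<2$. They expected it to be unnecessary.

Their proof follows the entropic method developed by Hermon and Olesker-Taylor [5] for abelian groups. The difficulty is that the coordinates of the exponent vector of a dihedral walk are dependent. In the first range of (2), Huang and Rao use a high-dimensional normal approximation of the multinomial law, the Bobkov–Madiman concentration inequality, and stability estimates for Gaussian densities. In the second range, when $k=O(L)$, they use entropy asymptotics for a difference of multinomial vectors and an Efron–Stein bound.

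More recently, Zhu [11] proved cutoff for every finite group when $k\ge2^{14}L$ and $\log k=o(L)$, at a time defined through the entropy of the walk on $G$ itself. That theorem does not reach $k=o(L)$. The general criteria of [1] and [3] concern abelian and nilpotent groups, so they do not apply to the groups in Huang and Rao's theorem. I know of no proof of that theorem other than the original one.

### What is new

One pointwise inequality, Lemma 3, replaces all of the entropy analysis of dependent coordinates in [8, Section 3]. With it, the whole range $k=O(L)$ is treated by one argument, and the only entropy ever estimated is that of simple random walk on $\mathbb Z$. Condition (2) is never needed, and one extra paragraph removes the primality assumption.

For $k\gg L$ we use a short form of the counting arguments of Dou and Hildebrand [2], Hildebrand [7] and Roichman [10]. This also proves Huang and Rao's second theorem, on virtually abelian groups.

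The other ingredients are known. The exponent vector is that of [8, Section 2], up to conventions. The scheme of a typical set followed by a second-moment bound involving a greatest common divisor comes from [5]. The estimates in Lemma 2 are standard (see [4]), and we prove them for completeness. The first step of Lemma 3 is a version of the classical Poisson comparison for balls in bins [9, Section 5.4]. A different Poisson comparison is used in [8] to estimate mean entropies. No result from the papers cited above is used in the proofs.

## 2. Simple random walk on $\mathbb Z$

**Lemma 2.**

(a) *For all $s>0$ and $x\in\mathbb Z$, we have $p_s(x)\le s^{-1/2}$.*

(b) *For each $c>0$, we have $\sup_{s\ge c}\operatorname{Var}\big(\log p_s(S_s)\big)<\infty$.*

(c) *The function $h$ is continuous and strictly increasing on $(0,\infty)$. It satisfies $h(s)=\frac12\log(2\pi es)+o(1)$ as $s\to\infty$, and $h(s)\sim s\log(1/s)$ as $s\to0$.*

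*Proof.* (a) Fourier inversion gives
$$p_s(x)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-s(1-\cos\theta)}e^{-ix\theta}\,d\theta .\tag{3}$$
Since $1-\cos\theta\ge2\theta^2/\pi^2$ on $[-\pi,\pi]$, this is at most $\sqrt{\pi/(8s)}\le s^{-1/2}$.

(b) Put $J_s=-\log\big(\sqrt s\,p_s(S_s)\big)$, which is nonnegative by (a). For $u\ge0$, let $R=\sqrt s\,e^{u/3}$. Since $\mathbb E S_s^2=s$,
$$\mathbb P(J_s>u)\le\mathbb P(|S_s|>R)+(2R+1)s^{-1/2}e^{-u}\le(3+s^{-1/2})\,e^{-2u/3}.$$
Hence $\sup_{s\ge c}\mathbb E J_s^2<\infty$. This proves (b) and shows that $(J_s)_{s\ge c}$ is uniformly integrable.

(c) Let $\phi$ be the density of a standard normal variable $\xi$. Substituting $\theta=v/\sqrt s$ in (3) and using dominated convergence gives
$$\sup_x\big|\sqrt s\,p_s(x)-\phi(x/\sqrt s)\big|\to0\qquad(s\to\infty).$$
Together with the central limit theorem, this shows that $J_s\to-\log\phi(\xi)$ in law. By uniform integrability,
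$$h(s)-\tfrac12\log s=\mathbb EJ_s\to\tfrac12\log(2\pi e).$$

Each $p_s(x)$ is positive and continuous in $s$, so the law of $J_s$ is weakly continuous in $s$. Uniform integrability then shows that $h$ is continuous. For $u>0$, the law $p_{s+u}$ is a mixture of distinct translates of $p_s$, so $h(s+u)>h(s)$ by strict concavity of entropy.

Finally, let $s\to0$. Gibbs' inequality [6, Chapter 2], applied with the weights $s^{x^2}$, gives
$$h(s)\le s\log(1/s)+\log\sum_xs^{x^2}=s\log(1/s)+O(s).$$
Also $p_s(x)\le s$ for $x\ne0$, and $\mathbb P(S_s\ne0)\ge se^{-s}$. Hence $h(s)\ge se^{-s}\log(1/s)$. ∎

By (c), $h^{-1}$ is defined and continuous on $(0,\infty)$. It satisfies $h^{-1}(y)\sim e^{2y}/(2\pi e)$ as $y\to\infty$, and $h^{-1}(y)\sim y/\log(1/y)$ as $y\to0$. These three facts give (1).

## 3. The comparison inequality

Let $G$ be dihedral of order $2n$, and let $r$ generate its subgroup of rotations. The other $n$ elements are the reflections. Every reflection $\sigma$ satisfies $\sigma^2=1$ and $\sigma r=r^{-1}\sigma$.

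The number $a$ of reflections among $Z_1,\dots,Z_k$ is $\mathrm{Binomial}(k,1/2)$, so $a\ge k/3$ with high probability. In this section and the next, we condition on which generators are reflections and assume that $a\ge k/3$. We relabel so that the reflections are $Z_1,\dots,Z_a$, and we condition also on $\sigma:=Z_1$. All estimates will be uniform in this conditioning. We can now write
$$Z_j=r^{U_j}\sigma\quad(j\le a),\qquad Z_j=r^{U_j}\quad(j>a),$$
where $U_1=0$ and $U=(U_2,\dots,U_k)$ is uniform on $\mathbb Z_n^{k-1}$.

Fix $t\ge1$. Let $M\sim\mathrm{Poisson}(t)$ be the number of steps up to time $t$, and let $(j_i,\eta_i)$ be the label and sign of step $i$. Call step $i$ a *reflection step* if $j_i\le a$. Let $N$ be the number of reflection steps, and let $N_i$ be the number strictly before step $i$. Define
$$
\zeta_i=\begin{cases}(-1)^{N_i}&\text{if }j_i\le a,\\(-1)^{N_i}\eta_i&\text{if }j_i>a,\end{cases}
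\qquad C=\sum_{i\le M}\zeta_ie_{j_i}\in\mathbb Z^k,\qquad Y=(C_2,\dots,C_k),
$$
where $e_1,\dots,e_k$ is the standard basis. Reflections are their own inverses, so moving every $\sigma$ to the right gives
$$X_t=r^{Y\cdot U}\sigma^N.\tag{4}$$
The triple $(Y,M,N)$ is independent of $U$.

**Lemma 3.** *Let $s=t/k$ and $\mu=p_s^{\otimes(k-1)}$. For every $y\in\mathbb Z^{k-1}$,*
$$\mathbb P(Y=y,\ M\le2t)\le6\sqrt k\;\mu(y).$$

*Proof.* Let $W=\sum_{i\le M}\eta_ie_{j_i}$. By Poisson thinning, its $k$ coordinates are independent with law $p_s$. Consider the event
$$B=\big\{W_1+\dots+W_a\in\{0,1\}\big\}.$$

Condition on $M$ and on which steps are reflection steps, and suppose that $N=m$. The labels remain independent of each other and of the signs $\eta_i$. At the rotation steps, the $\zeta_i$ are independent fair signs, just like the $\eta_i$. At the reflection steps the $\zeta_i$ alternate, so exactly $\lceil m/2\rceil$ of them equal $+1$. The event $B$ says precisely that $\lceil m/2\rceil$ of the $\eta_i$ at the reflection steps equal $+1$. Its conditional probability is therefore
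$$\beta_m=2^{-m}\binom m{\lceil m/2\rceil}.$$
The labels of the reflection steps are i.i.d., so the law of the signed sum does not depend on which of these steps carry the plus signs. Thus the conditional law of $C$ equals that of $W$ conditioned further on $B$. It follows that
$$\mathbb P(Y=y,\ N=m)=\beta_m^{-1}\,\mathbb P\big((W_2,\dots,W_k)=y,\ B,\ N=m\big).$$

The standard bound $\beta_{2j-1}=\beta_{2j}=4^{-j}\binom{2j}{j}\ge1/(2\sqrt j)$ gives $\beta_m^{-1}\le3\sqrt t$ for $0\le m\le2t$. Since $N\le M$, summing over these $m$ yields
$$\mathbb P(Y=y,\ M\le2t)\le3\sqrt t\;\mathbb P\big((W_2,\dots,W_k)=y,\ B\big).$$
Once $W_2,\dots,W_k$ are fixed, $B$ allows only two values of $W_1$. By Lemma 2(a), the right side is at most
$$3\sqrt t\cdot2s^{-1/2}\mu(y)=6\sqrt k\,\mu(y).\qquad∎$$

The loss $\sqrt k$ does not depend on $t$, which may be far larger than any power of $k$. Under the product measure $\mu$, Chebyshev's inequality gives error probabilities of order $1/k$, so this loss is harmless.

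## 4. Proof of Theorem 1 when $k=O(L)$

Fix $\varepsilon\in(0,1)$, and let $t=(1\pm\varepsilon)t_*$ and $s=t/k$. Since $L/(k-1)$ is bounded away from zero, $s\ge c$ for some constant $c>0$. In particular, $t\ge ck\to\infty$.

For fixed $\rho>1$, the function $u\mapsto h(\rho u)-h(u)$ is continuous and positive, and it tends to $\frac12\log\rho$ at infinity. It is therefore bounded away from zero on $[c,\infty)$. Since $(k-1)h(t_*/k)=L$, there is a constant $\delta>0$ such that
$$
\begin{aligned}
(k-1)h(s)&\le L-2\delta k&&\text{if }t=(1-\varepsilon)t_*,\\
(k-1)h(s)&\ge L+2\delta k&&\text{if }t=(1+\varepsilon)t_*.
\end{aligned}\tag{5}
$$

Define
$$T=\big\{y\in\mathbb Z^{k-1}:\ |\log\mu(y)+(k-1)h(s)|\le\delta k\big\},\qquad A=\{Y\in T,\ M\le2t\}.$$
Under $\mu$, the variable $-\log\mu(y)$ is a sum of $k-1$ independent terms with mean $h(s)$. Their variances are bounded, by Lemma 2(b). Chebyshev's inequality gives $\mu(T^c)=O(1/k)$ and $\mathbb P(M>2t)\le1/t$. By Lemma 3,
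$$\mathbb P(A^c)\le1/t+6\sqrt k\,\mu(T^c)=O(k^{-1/2}).\tag{6}$$
The event $A$ is independent of $U$.

### Lower bound

Let $t=(1-\varepsilon)t_*$. By (5), $\mu(y)\ge e^{\delta k}/|G|$ on $T$, so $|T|\le e^{-\delta k}|G|$. For every value of $U$, formula (4) shows that on $A$ the walk lies in a fixed set of at most $2|T|$ elements. Therefore
$$D(t)\ge\mathbb P(A)-2e^{-\delta k}\to1.$$

### Upper bound

Let $t=(1+\varepsilon)t_*$. By (5), $\mu(y)\le e^{-\delta k}/|G|$ on $T$. The measure $\nu(g)=\mathbb P(X_t=g,\,A\mid U)$ has total mass $\mathbb P(A)$. By the Cauchy–Schwarz inequality,
$$2D(t)\le\mathbb P(A^c)+\sum_g\Big|\nu(g)-\frac1{|G|}\Big|\le\mathbb P(A^c)+\Big(|G|\sum_g\nu(g)^2-2\mathbb P(A)+1\Big)^{1/2}.$$
By (6) and Jensen's inequality, $\mathbb ED(t)\to0$ will follow once we show that
$$|G|\;\mathbb E\sum_g\nu(g)^2\le1+o(1).\tag{7}$$

Let primes refer to a second walk with the same generators and independent steps. Then
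$$\mathbb E\sum_g\nu(g)^2=\mathbb P(X_t=X'_t,\ A,\ A').$$
Put $V=Y-Y'$, and let $\gamma$ be the greatest common divisor of $n$ and the coordinates of $V$. By (4), $X_t=X_t'$ if and only if $N+N'$ is even and $V\cdot U=0$ in $\mathbb Z_n$. Given the steps of both walks, $V\cdot U$ is uniform on the subgroup $\gamma\mathbb Z_n$, so it vanishes with probability $\gamma/n$. The left side of (7) thus equals
$$2\,\mathbb E\big[\gamma\,;\ N+N'\text{ even},\ A,\ A'\big].$$
We split this expectation into three parts.

**(i) $\gamma=1$.** Since $N+N'\sim\mathrm{Poisson}(2as)$ and $as\ge ck/3$, this part is at most
$$2\,\mathbb P(N+N'\text{ even})=1+e^{-4as}=1+o(1).$$

**(ii) $V=0$.** Here $2\gamma=|G|$. Condition on the second walk. By Lemma 3, this part is at most
$$|G|\max_{y\in T}\mathbb P(Y=y,\ M\le2t)\le6\sqrt k\,e^{-\delta k}=o(1).$$

**(iii) $V\ne0$ and $\gamma\ge2$.** On $A\cap A'$ we then have $\gamma\le\|V\|_\infty\le4t$. By Lemma 2(c), $t=O(k|G|^{2/(k-1)})=n^{o(1)}$. If $n$ is prime, this case is therefore empty for large $n$, and (7) is proved.

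For general $n$, put $\alpha_q=\mathbb P(q\text{ divides }S_{2s})$. The difference of two independent copies of $S_s$ has law $p_{2s}$. Applying Lemma 3 to both walks, we see that part (iii) is at most
$$72\,k\sum_{2\le q\le4t}q\,\alpha_q^{\,k-1}.\tag{8}$$
Fourier inversion on $\mathbb Z_q$ gives
$$\alpha_q=\frac1q\sum_{-q/2<j\le q/2}f(2\pi j/q),\qquad f(\theta)=e^{-2s(1-\cos\theta)}.$$
We bound this in two ways.

* By convexity, $f(\theta)\le\frac{1+\cos\theta}2+\frac{1-\cos\theta}2e^{-4s}$. The cosines sum to zero for $q\ge2$, so $\alpha_q\le\alpha:=(1+e^{-4c})/2<1$.
* The function $f$ is even and decreasing on $[0,\pi]$. Comparing the terms $j\ne0$ with the integral (3) gives $\alpha_q\le1/q+p_{2s}(0)\le1/q+s^{-1/2}$. For $q\le4t=4ks$, this is at most $3\sqrt{k/q}$.

Use the second bound for six of the $k-1$ factors $\alpha_q$, and the first bound for the others. Then (8) is at most
$$72\cdot3^6\,k^4\alpha^{k-7}\sum_{q\ge2}q^{-2}=o(1).$$
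This proves (7) for all $n$. ∎

## 5. The range $k\gg L$

Here counting suffices. The following statement contains [8, Theorem 1.4].

**Proposition 4.** *Let $G$ range over finite groups with $|G|\to\infty$ that have an abelian subgroup $H$ of bounded index. If $k/L\to\infty$ and $\log k=o(L)$, then the walk has cutoff with high probability at time $\tau=L/\log(k/L)$.*

*Proof.* Put $K=k/L$. The hypotheses give $\tau\to\infty$ and $\tau=o(L)$. In particular, the number of steps made by time $(1\pm\varepsilon)\tau$, divided by $\tau$, tends to $1\pm\varepsilon$ in probability.

*Upper bound.* Let $\ell=\lceil(1+\varepsilon/2)\tau\rceil$, so that $e\ell\le L\le k$ eventually. Let $w$ and $w'$ be the positions after $\ell$ steps of two walks with the same generators and independent steps.

If their $2\ell$ steps use more than $\ell$ distinct labels, then some label occurs exactly once. Conditioning on the steps and on all the other generators shows that $w^{-1}w'$ is then uniform on $G$. The probability that at most $\ell$ distinct labels are used is at most
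$$\binom k\ell\Big(\frac\ell k\Big)^{2\ell}\le\Big(\frac{e\ell}k\Big)^{\ell}\le K^{-\ell}\le|G|^{-1-\varepsilon/2}.$$
Let $Q_\ell$ be the law of $w$ given the generators. By Cauchy–Schwarz,
$$4\,\mathbb E\|Q_\ell-\pi\|_{\rm TV}^2\le|G|\,\mathbb P(w=w')-1\le|G|^{-\varepsilon/2}.$$
Further steps cannot increase the distance to $\pi$, and with high probability at least $\ell$ steps are made by time $(1+\varepsilon)\tau$. Hence $\mathbb ED((1+\varepsilon)\tau)\to0$.

*Lower bound.* Now let $\ell=\lfloor(1-\varepsilon/2)\tau\rfloor$. Let $g_1=1,g_2,\dots,g_b$ represent the right cosets of $H$. For each $i$ and each of the $2k$ steps $z=Z_j^{\pm1}$, write
$$g_iz=u_{i,z}\,g_{i'}\qquad\text{with }u_{i,z}\in H.$$
By induction, any position reached in at most $\ell$ steps is a product of at most $\ell$ of the elements $u_{i,z}$, followed by one coset representative. There are at most $2kb$ elements $u_{i,z}$, and they commute. So the number of such positions is at most
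$$b\binom{2kb+\ell}{\ell}\le b\Big(\frac{3ebk}{\ell}\Big)^{\ell}=|G|^{1-\varepsilon/2+o(1)}.$$
The last equality holds because $k/\ell$ is of order $K\log K$, so that $\log(3ebk/\ell)\sim\log K$. With high probability at most $\ell$ steps are made by time $(1-\varepsilon)\tau$. Hence $D((1-\varepsilon)\tau)\to1$, uniformly in the generators. ∎

**End of the proof of Theorem 1.** Every subsequence has a further subsequence along which either $k=O(L)$ or $k/L\to\infty$. In the first case, Section 4 gives cutoff at $t_*$. In the second case, it follows from (1) and Proposition 4 with $H=\langle r\rangle$. The two limits that define cutoff therefore hold along the whole sequence. ∎
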